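\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\n}{^{(n)}}
\newcommand{\Pn}{\mathrm P^{(n)}}
\newcommand{\E}{\mathrm E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\oP}{\mathrm o_{\mathrm P}}
\newcommand{\OP}{\mathrm O_{\mathrm P}}
\newcommand{\vt}{\bm\vartheta}
\newcommand{\tendL}{\stackrel{\mathcal L}{\longrightarrow}}

\title{An elementary proof of uniform local asymptotic normality\\
for Edgeworth alternatives to symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cassart, Hallin and Paindaveine (2011) showed that a class of Edgeworth-type
families, indexed by location, scale and skewness, is uniformly locally
asymptotically normal at symmetry, and deduced optimal tests for symmetry.
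We prove their result, under the same assumptions, from a single computation
of a mean and a variance. The proof uses neither quadratic mean
differentiability nor contiguity, and no general criterion for local
asymptotic normality. The same computation also (i) gives asymptotic
linearity under a misspecified density and (ii) leads to the validity and
optimality of the tests.
\end{abstract}

\section{Introduction}

\subsection{Testing for symmetry against Edgeworth alternatives}

Let $X_1,\ldots,X_n$ be an i.i.d.\ sample, with centered empirical moments
$m_j$. The classical test of the hypothesis that its distribution is symmetric
about some point is based on
\begin{equation}\label{classical}
n^{1/2}m_3\big/\bigl(m_6-6m_2m_4+9m_2^3\bigr)^{1/2}.
\end{equation}
Cassart, Hallin and Paindaveine \cite{CHP} identified the sense in which this
test is optimal. They embed a symmetric reference density $f_1$ into a
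three-parameter family modelled on first-order Edgeworth expansions. Their main
result (Proposition~2.1 of \cite{CHP}) is that this family is uniformly locally
asymptotically normal (ULAN) at symmetry, with a diagonal information matrix.
Optimal tests follow, and (\ref{classical}) corresponds to a Gaussian $f_1$.
Signed-rank tests for the same alternatives are given in \cite{CHPrank}.

The proof in \cite{CHP} goes through the six sufficient conditions of Swensen
\cite{Swensen}. The main one, quadratic mean differentiability, is checked in a
four-part lemma. This requires an estimate of the mass beyond the point where
the Edgeworth density is truncated, and takes the location--scale case from
\cite{HP}. The asymptotic linearity needed for the tests is then proved
separately, with truncated scores and three further lemmas. Quadratic mean
differentiability has remained the standard route for other skewed families;
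see \cite{BGHL,ALL}, and \cite{HAW} for general results. In particular,
Anastasiou, Ley and Loizidou \cite{ALL} give a criterion for products of a
density and a skewing factor, which they combine with a version of Swensen's
lemma. Their factor has to be positive almost everywhere, whereas the
Edgeworth factor vanishes on a half-line.

Our objective is a direct proof. It starts from the observation that the
assumptions of \cite{CHP} force the density to decay exponentially and the
scores to grow at most polynomially. Asymptotic linearity then follows by
dominated convergence, for every function of the residuals that we need. We
prove it first, and deduce ULAN in two steps:
\begin{enumerate}
\item[(i)] The skewness part of the log-likelihood is a sum of terms
$\log(1+U_i)$. Linearity controls $\sum U_i$, $\sum U_i^2$ and $\sum|U_i|^3$,
and thereby also shows that, with probability tending to one, no observation
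reaches the truncation point.
\item[(ii)] The location--scale part is the integral of its score along a
segment. Integrating the linear approximation of the score gives the quadratic
term.
\end{enumerate}

These devices are classical. Differentiating an expectation instead of a
nonsmooth summand goes back at least to Huber \cite{Huber}. Jaeckel
\cite{Jaeckel} obtained a quadratic approximation by integrating a linearity
result of the type proved by Jure\v ckov\'a \cite{J}. The closest argument is
that of Hjort and Pollard (\cite{HjP}, Theorems 2.1 and 4.1), who expand
concave log-likelihoods from assumptions on the mean and variance of a
remainder. Here, the log-likelihood ratio of a skewed alternative has null
expectation $-\infty$, so we compute means and variances of scores instead.
What we contribute is the reduction of both parts of the Appendix of
\cite{CHP} to one such computation, Lemma~\ref{lin}.

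\subsection{Outline of the paper}

Section~\ref{families} recalls the model, and Section~\ref{secULAN} states the
ULAN property. Section~\ref{tests} collects its consequences for testing in one
proposition. Section~\ref{conclu} comments on the assumptions. The complete
proof of ULAN is in Appendix~\ref{proofULAN}, which can be read directly after
Section~\ref{model}. The results on tests are proved in
Appendix~\ref{prooftests}.

\section{Edgeworth families and their local asymptotic normality}\label{model}

\subsection{The families of asymmetric densities}\label{families}

As in \cite{CHP}, let $\mathcal F_1$ be the class of probability densities
$f_1$ on $\R$ such that:
\begin{enumerate}
\item[(i)] $f_1$ is even and $\int_{-\infty}^1f_1(z)\dd z=3/4$;
\item[(ii)] $f_1$ is absolutely continuous, with a.e.\ derivative $\dot f_1$;
\item[(iii)] $\phi_{f_1}:=-\dot f_1/f_1$ is a nondecreasing function on $\R$;
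\item[(iv)] $\mathcal I(f_1):=\int\phi_{f_1}^2f_1$,
$\mathcal J(f_1):=\int z^2\phi_{f_1}^2f_1$ and
$\mathcal K(f_1):=\int z^4\phi_{f_1}^2f_1$ are finite;
\item[(v)] for some $\beta>0$, $\int_z^\infty f_1=\mathrm O(z^{-\beta})$ and
$\phi_{f_1}(z)=\mathrm o(z^{\beta/2-2})$ as $z\to\infty$.
\end{enumerate}
The function $\phi_{f_1}$ is locally bounded, so $f_1$ is positive and
$\log f_1$ is locally Lipschitz. It may have jumps, as in the
double-exponential case; we choose its values at the jumps so that it is odd.
Put
\[
\kappa(f_1):=\frac{\mathcal J(f_1)}{\mathcal I(f_1)},\qquad
\gamma(f_1):=\mathcal K(f_1)-\frac{\mathcal J^2(f_1)}{\mathcal I(f_1)},\qquad
\psi_{f_1}(z):=\phi_{f_1}(z)\bigl(z^2-\kappa(f_1)\bigr).
\]

Consider a location $\theta\in\R$, a scale $\sigma>0$ and a skewness parameter
$\xi$ close to zero, and write $z=(x-\theta)/\sigma$. Under
$\Pn_{\theta,\sigma,\xi;f_1}$, the observations are i.i.d.\ with a density $f$
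that equals $\sigma^{-1}f_1(z)(1+\xi\psi_{f_1}(z))$ for $|z|\le|z^*|$. Here,
$z^*$ is the point where $1+\xi\psi_{f_1}$ changes sign ($|z^*|=\infty$ if
$\xi=0$). The density is zero in one of the two remaining tails, and
$2\sigma^{-1}f_1(z)$ in the other.

The even function $|\psi_{f_1}|$ is bounded for $z^2\le\kappa(f_1)$, and
increases to infinity with $|z|$ elsewhere. Hence, for all sufficiently small
$|\xi|$,
\begin{equation}\label{edge}
f(x)=\sigma^{-1}f_1(z)\bigl(1+\xi\psi_{f_1}(z)\bigr)
\qquad\text{whenever }|\xi\psi_{f_1}(z)|\le1/2.
\end{equation}
No other feature of the definition of $f$ will be used.

\subsection{Uniform local asymptotic normality}\label{secULAN}

Write $Z_i(\theta,\sigma):=(X_i-\theta)/\sigma$. For $\vt=(\theta,\sigma,0)'$
and $Z_i=Z_i(\theta,\sigma)$, define
\[
\bm\Delta\n_{f_1}(\vt):=n^{-1/2}\sum_{i=1}^n
\begin{pmatrix}
\sigma^{-1}\phi_{f_1}(Z_i)\\
\sigma^{-1}(Z_i\phi_{f_1}(Z_i)-1)\\
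\psi_{f_1}(Z_i)
\end{pmatrix}
\]
and
\[
\bm\Gamma_{f_1}(\vt):=\operatorname{diag}\bigl(\sigma^{-2}\mathcal I(f_1),\
\sigma^{-2}(\mathcal J(f_1)-1),\ \gamma(f_1)\bigr).
\]
The following is Proposition~2.1 of \cite{CHP}; see Appendix~\ref{proofULAN}
for the proof.

\begin{Prop}[ULAN]\label{ULAN}
Let $f_1\in\mathcal F_1$, $\theta\in\R$, $\sigma>0$ and
$\vt=(\theta,\sigma,0)'$. Then $\bm\Gamma_{f_1}(\vt)$ has full rank. Let
$\vt\n=(\theta\n,\sigma\n,0)'=\vt+\mathrm O(n^{-1/2})$, and let
$\bm\tau\n=(t\n,s\n,\tau\n)'$ be a bounded sequence in $\R^3$. Under
$\Pn_{\vt\n;f_1}$, as $n\to\infty$,
\begin{equation}\label{expansion}
\Lambda\n:=\log\frac{\mathrm d\Pn_{\vt\n+n^{-1/2}\bm\tau\n;f_1}}
{\mathrm d\Pn_{\vt\n;f_1}}
=\bm\tau^{(n)\prime}\bm\Delta\n_{f_1}(\vt\n)
-\frac12\bm\tau^{(n)\prime}\bm\Gamma_{f_1}(\vt)\bm\tau\n+\oP(1)
\end{equation}
and
$\bm\Delta\n_{f_1}(\vt\n)\tendL\mathcal N(\bm 0,\bm\Gamma_{f_1}(\vt))$.
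\end{Prop}

It is remarked in \cite{CHP} that Student densities with $\nu>2$ degrees of
freedom, which are not in $\mathcal F_1$, can serve as reference densities too.
The proposition is extended to them at the end of Appendix~\ref{proofULAN}.

\section{Locally asymptotically optimal tests}\label{tests}

\subsection{Validity, local powers and optimality}

Let $f_1\in\mathcal F_1$ be the reference density and $g_1\in\mathcal F_1$ the
actual one. Write $\langle u,v\rangle:=\int uvg_1$ and
$\|u\|^2:=\langle u,u\rangle$, and put
\[
h_k(z):=\phi_{f_1}(z)(z^2-k),\qquad
\kappa(f_1,g_1):=\frac{\langle z^2\phi_{f_1},\phi_{g_1}\rangle}
{\langle\phi_{f_1},\phi_{g_1}\rangle}.
\]
These integrals are finite by (\ref{tails}) below. They are positive, because
$\phi_{f_1}\phi_{g_1}$ is nonnegative, and positive for large $|z|$. Note that
$\kappa(f_1,f_1)=\kappa(f_1)$. Given statistics $\hat\theta$, $\hat\sigma$ and
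$\hat\kappa$, let $\hat Z_i:=Z_i(\hat\theta,\hat\sigma)$ and
\begin{equation}\label{T}
T\n:=\sum_{i=1}^nh_{\hat\kappa}(\hat Z_i)\Big/
\Bigl(\sum_{i=1}^nh_{\hat\kappa}^2(\hat Z_i)\Bigr)^{1/2}.
\end{equation}
The test rejects symmetry when $T\n>z_\alpha:=\Phi^{-1}(1-\alpha)$, where
$\Phi$ is the standard normal distribution function.

\begin{Prop}\label{opt}
Let $f_1,g_1\in\mathcal F_1$, let $(\theta\n,\sigma\n)$ be as in
Proposition~\ref{ULAN}, and let $\tau\n\to\tau$. Assume that, under
$\Pn_{\theta,\sigma,0;g_1}$, $\hat\theta$ and $\hat\sigma$ are
root-$n$-consistent and $\hat\kappa=k+\oP(1)$ for a constant $k$. Assume also
that either $k=\kappa(f_1,g_1)$, or $\hat\theta=\theta\n=\theta$ (specified
location). Then:
\begin{enumerate}
\item[(i)] Under $\Pn_{\theta,\sigma,0;g_1}$,
\begin{equation}\label{rep}
T\n=\frac{1}{n^{1/2}\|h_k\|}\sum_{i=1}^nh_k(Z_i(\theta,\sigma))+\oP(1)
\tendL\mathcal N(0,1).
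\end{equation}
Under $\mathrm Q\n:=\Pn_{\theta\n,\sigma\n,n^{-1/2}\tau\n;g_1}$, $T\n$ is
asymptotically normal with mean $\tau\langle h_k,\psi_{g_1}\rangle/\|h_k\|$
and variance one.
\item[(ii)] If $g_1=f_1$, $k=\kappa(f_1)$ and $\tau>0$, the power of the test
under $\mathrm Q\n$ tends to $1-\Phi(z_\alpha-\tau\gamma^{1/2}(f_1))$. This
number bounds the limit superior of the power of every sequence of tests with
asymptotic level $\alpha$ under $\Pn_{\theta\n,\sigma\n,0;f_1}$. In this sense,
the test is locally asymptotically most powerful.
\end{enumerate}
\end{Prop}

\subsection{Specified and unspecified densities}

The choice $\hat\kappa=\kappa(f_1)$ with $g_1=f_1$ gives Proposition~3.1 of
\cite{CHP}. The denominator used there is $(n\gamma(f_1))^{1/2}$, which is
equivalent to ours by (\ref{denom}). The same choice, with specified location
and arbitrary $g_1$, gives their Lemma~3.1.

For unspecified $g_1$ and differentiable $\phi_{f_1}$, the estimator of
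$\kappa(f_1,g_1)$ proposed in \cite{CHP} is
\[
\hat\kappa^\circ:=\sum_{i=1}^n\bigl(2\hat Z_i\phi_{f_1}(\hat Z_i)
+\hat Z_i^2\dot\phi_{f_1}(\hat Z_i)\bigr)\Big/
\sum_{i=1}^n\dot\phi_{f_1}(\hat Z_i).
\]
It is computed there from \emph{asymptotically discrete} estimators: for each
$M$, the number of values that $(\hat\theta,\hat\sigma)$ can take within
distance $Mn^{-1/2}$ of $(\theta,\sigma)$ is bounded in $n$.

\begin{Lem}\label{kappa}
Let $f_1,g_1\in\mathcal F_1$, with $\phi_{f_1}$ differentiable. If
$(\hat\theta,\hat\sigma)$ is root-$n$-consistent under
$\Pn_{\theta,\sigma,0;g_1}$ and asymptotically discrete, then
$\hat\kappa^\circ=\kappa(f_1,g_1)+\oP(1)$ under $\Pn_{\theta,\sigma,0;g_1}$.
\end{Lem}

Proposition~\ref{opt} with $\hat\kappa=\hat\kappa^\circ$ therefore gives
Propositions~3.2 and~3.3 of \cite{CHP}, on specified and unspecified location,
respectively.

\subsection{Pseudo-Gaussian and Laplace tests}

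In these two cases no discretization is needed. For Gaussian $f_1$,
integration by parts gives $\kappa(f_1,g_1)=3\int z^2g_1$. By
Lemma~\ref{random}, this is consistently estimated by
$\hat\kappa=3n^{-1}\sum\hat Z_i^2$. If $\hat\theta$ is the sample mean,
(\ref{T}) then coincides with (\ref{classical}), so the classical test is
optimal at the Gaussian. For double-exponential $f_1$, we obtain
$\kappa(f_1,g_1)=\int|z|g_1/g_1(0)$. One may then take
$\hat\kappa=n^{-1}\sum|\hat Z_i|/\hat g_1(0)$, with any consistent estimator
$\hat g_1(0)$ of $g_1(0)$.

\section{Conclusions}\label{conclu}

In the Edgeworth families, ULAN and the behavior of the tests under a
misspecified density both come from the same linearity lemma. Beyond symmetry
and absolute continuity, the proofs use only the monotonicity of the location
score and its polynomial growth. The additional integrability conditions that
define the classes $\mathcal F_{f_1}$, $\mathcal F^*_{f_1}$ and
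$\mathcal F^\circ_{f_1}$ in \cite{CHP} need not be imposed. On the other hand,
the argument does need dominating functions. For densities about which nothing
is known except that their Fisher information is finite, quadratic mean
differentiability remains the appropriate tool.

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{ULAN}}\label{proofULAN}

Fix $g_1\in\mathcal F_1$, and let $c$ and $C$ denote positive constants that
may change from line to line. The function $\phi_{g_1}$ is odd and
nondecreasing, so by (v) its absolute value is bounded by a polynomial. It is
not identically zero, since $g_1$ is not constant. Thus
$(\log g_1)'=-\phi_{g_1}\le-c$ on some half-line $[z_0,\infty)$, and
\begin{equation}\label{tails}
g_1(z)+|\dot g_1(z)|\le Ce^{-c|z|},\qquad z\in\R.
\end{equation}

Let $\mathcal A$ be the class of Borel functions that are continuous a.e.\ and
bounded in absolute value by a polynomial. It is closed under sums, products
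and absolute values, and contains $\phi_{f_1}$ for every $f_1\in\mathcal F_1$.
By (\ref{tails}), $\langle u,v\rangle:=\int uvg_1$ is finite for all
$u,v\in\mathcal A$. Consider the scores
\[
\ell_1(z):=\phi_{g_1}(z),\qquad \ell_2(z):=z\phi_{g_1}(z)-1,\qquad
\ell_3(z):=\psi_{g_1}(z).
\]
Here $\ell_1$ and $\ell_3$ are odd and $\ell_2$ is even. Moreover,
$\int z\phi_{g_1}g_1=1$ by integration by parts, and
$\langle\ell_1,\ell_3\rangle=\mathcal J(g_1)-\kappa(g_1)\mathcal I(g_1)=0$. The
scores are therefore centered and mutually orthogonal, with
\begin{equation}\label{norms}
\|\ell_1\|^2=\mathcal I(g_1),\qquad\|\ell_2\|^2=\mathcal J(g_1)-1,\qquad
\|\ell_3\|^2=\gamma(g_1).
\end{equation}
These numbers are positive, since all three scores are positive for large $z$.

Let $Z_1,\ldots,Z_n$ be i.i.d.\ with density $g_1$. For $h\in\mathcal A$, put
\[
Y_i(a,b):=\frac{Z_i-n^{-1/2}a}{1+n^{-1/2}b},\qquad
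D_h(a,b):=n^{-1/2}\sum_{i=1}^nh(Y_i(a,b)).
\]

\begin{Lem}[Asymptotic linearity]\label{lin}
For every $h\in\mathcal A$,
\[
D_h(a,b)=D_h(0,0)-\langle h,a\ell_1+b\ell_2\rangle+R_h(a,b),
\]
where $\E[R_h^2(a,b)]\to0$ as $n\to\infty$, uniformly for $(a,b)$ in bounded
sets.
\end{Lem}

\begin{proof}
Write $(p,q):=n^{-1/2}(a,b)$; we may assume $|p|,|q|\le1/2$. By independence,
\[
\operatorname{Var}R_h(a,b)\le
\int\Bigl\{h\Bigl(\frac{z-p}{1+q}\Bigr)-h(z)\Bigr\}^2g_1(z)\dd z.
\]
As $(p,q)\to0$, the integrand tends to zero a.e.\ and is bounded by a fixed
polynomial times $g_1$. Hence the integral tends to zero.

For the mean, a change of variables moves the perturbation from $h$ to the
density:
\[
\mu(p,q):=\E\,h\Bigl(\frac{Z_1-p}{1+q}\Bigr)=\int h(y)G_y(p,q)\dd y,\qquad
G_y(p,q):=(1+q)\,g_1\bigl(p+(1+q)y\bigr).
\]
For a.e.\ $y$, $G_y$ is differentiable at the origin, with gradient
$-g_1(y)(\ell_1(y),\ell_2(y))$. Since $|p+(1+q)y|\ge(|y|-1)/2$, (\ref{tails})
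shows that $G_y$ is Lipschitz on $[-1/2,1/2]^2$ with constant $Ce^{-c|y|}$. By
dominated convergence,
\[
\mu(p,q)-\mu(0,0)+\langle h,p\ell_1+q\ell_2\rangle=\mathrm o(|p|+|q|).
\]
The left-hand side, multiplied by $n^{1/2}$, is $\E R_h(a,b)$.
\end{proof}

Dividing by $n^{1/2}$ and using the law of large numbers, we obtain, for
bounded sequences $(a,b)$,
\begin{equation}\label{lln}
n^{-1}\sum_{i=1}^nh(Y_i(a,b))=\int hg_1+\oP(1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{ULAN}]
Take $g_1=f_1$ and $Z_i=Z_i(\theta\n,\sigma\n)$. Under $\Pn_{\vt\n;f_1}$, these
variables are i.i.d.\ with density $f_1$. The full rank of
$\bm\Gamma_{f_1}(\vt)$ and the asymptotic normality of
$\bm\Delta\n_{f_1}(\vt\n)$ follow from the orthogonality of the scores,
(\ref{norms}), the central limit theorem and $\sigma\n\to\sigma$.

Consider the bounded sequences $a:=t\n/\sigma\n$, $b:=s\n/\sigma\n$ and
$\tau:=\tau\n$. The residuals at the perturbed location and scale are the
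$Y_i(a,b)$. Put $U_i:=n^{-1/2}\tau\ell_3(Y_i(a,b))$. By (\ref{edge}), for large
$n$ and on the event $\{\max_i|U_i|\le1/2\}$, we have $\Lambda\n=A+B$, where
\[
A:=\sum_{i=1}^n\log(1+U_i),\qquad
B:=\sum_{i=1}^n\log\frac{f_1(Y_i(a,b))}{(1+n^{-1/2}b)f_1(Z_i)}.
\]

(i) \emph{Skewness.} Apply Lemma~\ref{lin} to $\ell_3$, which is orthogonal to
$\ell_1$ and $\ell_2$, and apply (\ref{lln}) to $\ell_3^2$ and $|\ell_3|^3$.
This gives
\begin{equation}\label{three}
\sum_iU_i=\tau D_{\ell_3}(0,0)+\oP(1),\quad
\sum_iU_i^2=\tau^2\|\ell_3\|^2+\oP(1),\quad
\sum_i|U_i|^3=\oP(1).
\end{equation}
By the last relation, the event $\{\max_i|U_i|\le1/2\}$ has probability tending
to one. Since $|\log(1+u)-u+u^2/2|\le|u|^3$ for $|u|\le1/2$,
\[
A=\tau D_{\ell_3}(0,0)-\tfrac12\tau^2\|\ell_3\|^2+\oP(1).
\]

(ii) \emph{Location and scale.} Put $\ell:=a\ell_1+b\ell_2$. Replace $(a,b)$ by
$(va,vb)$ in the definition of $B$. The resulting function of $v\in[0,1]$ is
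Lipschitz and vanishes at zero. Integrating its derivative gives
\[
B=\int_0^1\frac{D_\ell(va,vb)}{1+n^{-1/2}vb}\dd v
=\int_0^1\frac{D_\ell(0,0)-v\|\ell\|^2+R_\ell(va,vb)}{1+n^{-1/2}vb}\dd v.
\]
Since $R_\ell=aR_{\ell_1}+bR_{\ell_2}$, Lemma~\ref{lin} yields
$\E\int_0^1|R_\ell(va,vb)|\dd v\to0$. The denominator tends to one uniformly in
$v$, and $D_\ell(0,0)=\OP(1)$. Therefore,
\[
B=D_\ell(0,0)-\tfrac12\|\ell\|^2+\oP(1).
\]

The linear terms of $A$ and $B$ add up to
$\bm\tau^{(n)\prime}\bm\Delta\n_{f_1}(\vt\n)$. By (\ref{norms}), the quadratic
terms add up to $-\frac12\bm\tau^{(n)\prime}\bm\Gamma_{f_1}(\vt\n)\bm\tau\n$.
As $\bm\Gamma_{f_1}(\vt\n)\to\bm\Gamma_{f_1}(\vt)$, this proves
(\ref{expansion}).
\end{proof}

\paragraph{Student densities.}
For a Student density with $\nu>2$ degrees of freedom, $\psi_{f_1}(z)$ is a
positive multiple of $z(z^2-\kappa(f_1))/(1+cz^2)$, so (\ref{edge}) holds for
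the same reason as before. The three scores are continuous and
$\mathrm O(1+|z|)$, and (\ref{tails}) is replaced by
$f_1(z)+(1+|z|)|\dot f_1(z)|\le C(1+|z|)^{-\nu-1}$. The proof of
Lemma~\ref{lin} thus applies to the three scores, with the integrable
dominating function $C(1+|z|)^{1-\nu}$. Only the last two relations in
(\ref{three}) remain to be checked. The same domination gives
$\E|\ell_3^2(Y_1(a,b))-\ell_3^2(Z_1)|\to0$, hence the second one. The third
follows from the second, because $\E Z_1^2<\infty$ implies
$\max_i|U_i|\le Cn^{-1/2}\max_i(1+|Z_i|)=\oP(1)$.

\subsection{Proofs for Section \ref{tests}}\label{prooftests}

We keep the notation of Appendix~\ref{proofULAN}. To insert estimators into
Lemma~\ref{lin}, we use the usual monotonicity argument (see \cite{J,Bickel}).

\begin{Lem}\label{random}
Let $h\in\mathcal A$ be even or odd, and nondecreasing on $[0,\infty)$, with
$h(0)=0$. If $\hat a$ and $\hat b$ are $\OP(1)$, then
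$R_h(\hat a,\hat b)=\oP(1)$. In particular, (\ref{lln}) holds at
$(\hat a,\hat b)$.
\end{Lem}

\begin{proof}
It is enough to treat separately $u(z)=h(z)I[z>0]$ and $u(z)=h(z)I[z<0]$. Fix
$M$, let $n>M^2$, and cover $[-M,M]^2$ by a finite grid of mesh $\delta$. In
both cases, $D_u(a,b)$ is monotone in each argument, in a direction that does
not depend on the other argument. On each cell, $D_u$ thus lies between its
values at two corners, so that
\[
\sup_{[-M,M]^2}|R_u|\le\max_{\rm grid}|R_u|
+\delta\bigl(|\langle u,\ell_1\rangle|+|\langle u,\ell_2\rangle|\bigr).
\]
The maximum is $\oP(1)$ by Lemma~\ref{lin}, and $\delta$ and $M$ are arbitrary.
\end{proof}

We also use Le Cam's first and third lemmas (\cite{vdV}, Examples 6.5 and 6.7),
in the following form. If $L_n:=\log(\mathrm dQ_n/\mathrm dP_n)$ converges in
law under $P_n$ to $\mathcal N(-d^2/2,d^2)$, then $P_n$ and $Q_n$ are mutually
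contiguous. If, in addition, $(W_n,L_n)$ is asymptotically bivariate normal
under $P_n$, with first marginal $\mathcal N(0,1)$ and covariance $\rho$, then
$W_n\tendL\mathcal N(\rho,1)$ under $Q_n$. When applying these facts to bounded
local parameters, we pass to subsequences along which the parameters converge.

\begin{proof}[Proof of Proposition \ref{opt}]
(i) Work under $\Pn_{\theta,\sigma,0;g_1}$, with $Z_i=Z_i(\theta,\sigma)$. Then
$\hat Z_i=Y_i(\hat a,\hat b)$, where
$(\hat a,\hat b):=n^{1/2}(\hat\theta-\theta,\hat\sigma-\sigma)/\sigma=\OP(1)$.
Lemma~\ref{random} applies to $\phi_{f_1}$ and $z^2\phi_{f_1}$. It shows that
$D_{\phi_{f_1}}(\hat a,\hat b)=\OP(1)$, so that $\hat\kappa$ may be replaced by
$k$ in the numerator of $T\n$, and that
\[
n^{-1/2}\sum_ih_{\hat\kappa}(\hat Z_i)
=D_{h_k}(0,0)-\hat a\langle h_k,\ell_1\rangle-\hat b\langle h_k,\ell_2\rangle
+\oP(1).
\]
Now $\langle h_k,\ell_2\rangle=0$ by parity. By assumption, either
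$\langle h_k,\ell_1\rangle=0$ or $\hat a=0$. Next, Lemma~\ref{random} applied
to $\phi_{f_1}^2$, $z^2\phi_{f_1}^2$ and $z^4\phi_{f_1}^2$ gives
\begin{equation}\label{denom}
n^{-1}\sum_ih_{\hat\kappa}^2(\hat Z_i)=\|h_k\|^2+\oP(1),
\end{equation}
where $\|h_k\|>0$. Since $h_k$ is odd, hence centered, (\ref{rep}) follows.

Let $(a,b)$ be a subsequential limit of
$n^{1/2}(\theta\n-\theta,\sigma\n-\sigma)/\sigma$. By (\ref{rep}) and
Proposition~\ref{ULAN} for $g_1$, $T\n$ and
$\log(\mathrm d\mathrm Q\n/\mathrm d\Pn_{\theta,\sigma,0;g_1})$ are jointly
asymptotically normal along the subsequence. Their covariance is
$\langle h_k,a\ell_1+b\ell_2+\tau\ell_3\rangle/\|h_k\|$. As above, the terms in
$a$ and $b$ vanish, and the third lemma gives the limit under $\mathrm Q\n$.

(ii) Here $h_k=\ell_3$, so the asymptotic mean in (i) is
$d:=\tau\gamma^{1/2}(f_1)$. This gives the limiting power. Let
$P_n:=\Pn_{\theta\n,\sigma\n,0;f_1}$, $Q_n:=\mathrm Q\n$ and
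$W_n:=(\log(\mathrm dQ_n/\mathrm dP_n)+d^2/2)/d$. By Proposition~\ref{ULAN} and
the third lemma, $W_n$ is asymptotically $\mathcal N(0,1)$ under $P_n$ and
$\mathcal N(d,1)$ under $Q_n$. For any test $\varphi_n$, the Neyman--Pearson
inequality reads
\[
\E_{Q_n}\varphi_n-Q_n(W_n>z_\alpha)\le
e^{dz_\alpha-d^2/2}\bigl\{\E_{P_n}\varphi_n-P_n(W_n>z_\alpha)\bigr\}.
\]
If $\limsup\E_{P_n}\varphi_n\le\alpha$, it follows that
$\limsup\E_{Q_n}\varphi_n\le1-\Phi(z_\alpha-d)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kappa}]
Let $u$ be $\phi_{f_1}$ or $z^2\phi_{f_1}$. Being nondecreasing and everywhere
differentiable, $u$ is locally absolutely continuous, with $\dot u\ge0$.
Integration by parts and (\ref{tails}) give
$\int\dot ug_1=\langle u,\phi_{g_1}\rangle<\infty$. For any deterministic
sequence $(\theta\n,\sigma\n)=(\theta,\sigma)+\mathrm O(n^{-1/2})$, the law of
large numbers then yields
\[
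n^{-1}\sum_i\dot u\bigl(Z_i(\theta\n,\sigma\n)\bigr)
=\langle u,\phi_{g_1}\rangle+\oP(1)
\]
under $\Pn_{\theta\n,\sigma\n,0;g_1}$. By Proposition~\ref{ULAN} and
contiguity, the same holds under $\Pn_{\theta,\sigma,0;g_1}$. Take a union
bound over the boundedly many possible values of $(\hat\theta,\hat\sigma)$
within distance $Mn^{-1/2}$ of $(\theta,\sigma)$, and then let $M\to\infty$.
This is Le Cam's discretization argument (see Lemma~4.4 of \cite{Kreiss}), and
it shows that the display holds at $(\hat\theta,\hat\sigma)$. The ratio of the
two averages is $\hat\kappa^\circ$, and the ratio of their limits is
$\kappa(f_1,g_1)$.
\end{proof}

\end{document}
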